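\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Proof}{\smallskip\noindent\textit{\textbf{Proof}}\quad}
\newcommand{\Proofof}[1]{\smallskip\noindent\textit{\textbf{Proof of #1:}}\quad}
\newcommand{\QED}{\hfill\ensuremath{\blacksquare}\medskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\est}{\widehat{\tau}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title{Preconditioning with High Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of [Cohen-Kyng-Pachocki-Peng-Rao `14] that
Laplacian systems can be solved in expected time close to $m\log^{1/2}n$.
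Our preconditioners are ordinary spectral approximations, analyzed with a matrix
Chernoff bound. The speedup comes from the leverage scores used to sample them.
These are measured through a tree built by ball growing together with a uniform
sample of the edges, and are bounded using Foster's theorem.
The resulting solver is a fixed linear operator, and its running time is
a factor of $\log\log n$ below the original bound.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Many fast algorithms for linear systems replace a matrix by a random sample of its
terms, and then correct the error by iteration. For graph Laplacians, and through
them for symmetric diagonally dominant (SDD) matrices~\cite{Gre96}, this approach
goes back to the nearly-linear time solver of Spielman and Teng~\cite{ST14}.
Koutis, Miller and Peng~\cite{KMP10,KMP11} brought its running time down to about
$m\log n$. Their bound is $m$ times the square root of a product of two logarithms.
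One is the average stretch of a spanning tree, and the other is the oversampling
that matrix concentration requires.

Cohen, Kyng, Pachocki, Peng and Rao~\cite{CKPPR14,CKM14} removed the second
logarithm by using preconditioners that are good only in expectation.
Their proof needs moment bounds for the inverse of a sampled matrix, a randomized
iteration whose output is checked by a second solver, an analysis of Chebyshev
iteration with errors, and the Steiner tree embeddings of~\cite{CMP14}.
Jambulapati and Sidford~\cite{JS21} later removed the first logarithm as well, and
reached the stronger bound $O(m(\log\log n)^{O(1)}\log(1/\epsilon))$.
They keep preconditioning in expectation, and augment a tree with path sparsifiers
built from expander decompositions.
The well-known simple solvers~\cite{KOSZ13,KS16} take more than $m\log n$ time.

In this paper we remove only the first logarithm, and show that this has an
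elementary proof. Since the second one stays, every preconditioner is a spectral
approximation with high probability, and none of the machinery listed above is needed.
We obtain the main theorem of~\cite{CKPPR14}, with the exponent $3+\delta$ on
$\log\log n$ lowered to $2+\delta$.

\begin{theorem}
\label{thm:main}
Let $\delta>0$ be a constant. Given a graph $G$ with $n$ vertices, $m$ edges and
arbitrary positive weights, a vector $b=L_G\bar x$, and $0<\epsilon\le 1/2$,
we can compute a vector $x$ that with high probability satisfies
\[
\norm{\bar x-x}_{L_G}\le\epsilon\norm{\bar x}_{L_G},
\]
in expected time $O(m\log^{1/2}n\,(\log\log n)^{2+\delta}\log(1/\epsilon))$.
\end{theorem}

Section~\ref{sec:overview} states the lemma on leverage scores that drives the
algorithm, Section~\ref{sec:scores} proves it, and Section~\ref{sec:solver} deduces
the theorem. Two routine lemmas are proved in the appendices.

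The idea that a few extra edges can bring the leverage scores of a tree down to
$(\log\log n)^{O(1)}$ is due to~\cite{JS21}, the work closest to ours.
Our contribution is that uniformly random edges suffice, and that the resulting
scores can be estimated quickly. The tree is a variant of that of Alon, Karp, Peleg
and West~\cite{AKPW95}, measured by the $\ell_p$-stretch of~\cite{CMP14}.
The leave-one-out argument for uniform samples comes from Cohen et al.~\cite{CLM15}.
The estimates combine the random projections of~\cite{SS11,KLP12} with hashing into
the Hamming cube~\cite{KOR00,DIIM04}. The chain of preconditioners
follows~\cite{ST14,KMP11}.

Besides textbook material, we use the matrix Chernoff bound and one solver with
polylogarithmic overhead (Fact~\ref{fact:slow}). The latter is applied only to two
graphs with $m/\mathrm{polylog}(n)$ edges.
As in~\cite{CKPPR14}, arithmetic is exact and we work in the RAM model.
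Specifically, square roots and rounding take unit time, words have
$\Omega(\log n)$ bits and can index tables, and the binary exponent of a weight fits
in a word. Edges can then be sorted by exponent in $O(m\log\log n)$
time~\cite{Han04}. High probability (w.h.p.) means $1-n^{-c}$ for any desired constant $c$.

\section{Overview}
\label{sec:overview}

We may assume that $G$ is simple and connected, by merging parallel edges, dropping
isolated vertices, and gluing the components together at one vertex each.
We may also assume that $n$ exceeds a suitable constant.
Fix a \emph{ground} vertex, and identify each graph with its Laplacian after deleting
the row and column of the ground. For a connected graph this matrix is positive
definite. Shifting $\bar x$ to vanish at the ground changes neither $b$ nor the norms,
so our task is to approximate $G^{-1}b$ in the norm $\norm{x}_G=\sqrt{x^TGx}$.
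Sums of graphs keep parallel edges distinct.

\begin{definition}
A \emph{solver} for a positive definite matrix $A$ is a routine that multiplies by a
symmetric matrix $Z$ with $\frac12A^{-1}\preceq Z\preceq A^{-1}$.
Its \emph{cost} is the time for one multiplication.
\end{definition}

The only iterative method we need is preconditioned Chebyshev iteration in its exact
form~\cite{Axe94,ST14}.

\begin{fact}
\label{fact:cheby}
Suppose $Z$ is symmetric and $\alpha A^{-1}\preceq Z\preceq\kappa\alpha A^{-1}$ for
known $\alpha,\kappa>0$, and let $0<\epsilon\le1/2$.
Then $O(\sqrt\kappa\log(1/\epsilon))$ iterations, each making one multiplication by
$A$, one by $Z$, and $O(1)$ vector operations, multiply by a symmetric matrix $Z'$
with $(1-\epsilon)A^{-1}\preceq Z'\preceq A^{-1}$.
In particular, $\norm{Z'b-A^{-1}b}_A\le\epsilon\norm{A^{-1}b}_A$ for all $b$.
\end{fact}

An edge $e=uv$ has weight $w_e$, length $\ell_e=1/w_e$, and Laplacian $L_e$.
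For a connected graph $X$, let $R_X$ denote effective resistance in $X$.
The \emph{leverage score} of $e$ in $X$ is $w_eR_X(u,v)$, whether or not $e$ belongs
to $X$. We use the following standard properties (see~\cite{LP16}).

\begin{fact}
\label{fact:network}
$R_X$ is a metric. It does not increase when edges are added, weights are raised, or
vertices are identified (Rayleigh), so it is at most the length of any connecting path.
The edges of $X$ have leverage scores at most $1$, and these sum to $|V(X)|-1$ (Foster).
\end{fact}

Upper bounds on leverage scores in $X$ let us sparsify $G$ once a multiple of $X$ has
been added to it~\cite{KMP10}. The routine is given in Figure~\ref{fig:sample},
where $\lambda=\Theta(\log n)$ is a sufficiently large integer.
Its guarantee is checked in Appendix~\ref{sec:chernoff}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6in}
$H=\textsc{Sample}(G,X,\est,s,\theta)$, where $s>0$, and $\theta_e\in[0,1]$ for each edge $e$ of $G$.
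\begin{enumerate}
\item Let $\pi_e=\min(1,\est_e/s)$.
\item Return $H=\lambda sX+\sum_{e:\,\theta_e\le\pi_e}L_e/\pi_e$.
\end{enumerate}
\end{minipage}}
\caption{Sampling by Leverage Scores}
\label{fig:sample}
\end{figure}

\begin{lemma}
\label{lem:sample}
If each $\est_e$ is at least the leverage score of $e$ in $X$, and the $\theta_e$ are
independent and uniform, then w.h.p.\
$\frac12(G+\lambda sX)\preceq H\preceq\frac32(G+\lambda sX)$.
\end{lemma}

Our main lemma supplies a graph $X$ that is nearly a tree, and in which most edges of
$G$ have leverage score $(\log\log n)^{O(1)}$.

\begin{lemma}
\label{lem:scores}
Let $\frac12<p<1$ be a constant and let $\log^4n\le k\le\log^{O(1)}n$.
There is a number $\Delta=O((\log\log n)^{1/(1-p)})$ for which we can compute,
in expected $O(m\log\log n)$ time, a spanning tree $T$ of $G$, a set $Q$ of edges of
$G$ with $\E|Q|=m/k$, and values $\est_e\in(0,\infty]$ such that:
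\begin{enumerate}
\item w.h.p., each $\est_e$ is at least the leverage score of $e$ in $X=T+Q$, and
\item for every $s$ with $\Delta^2\le s\le\Delta^2k$,
\[
\E\sum_e\min(1,\est_e/s)=O\left(m\,(\Delta^2/s)^p\right).
\]
\end{enumerate}
\end{lemma}

Sampling at $s=\Delta^2$ gives a preconditioner with condition number
$O(\Delta^2\log n)$, whose square root is the overhead in Theorem~\ref{thm:main}.
Multiplying $s$ by a constant $g$ costs a further factor of $O(\sqrt g)$ in
iterations, but divides the bound on the number of sampled edges by $g^p$.
Since $p>1/2$, this preconditioner can be solved recursively in linear time.

Two standard tools turn few non-tree edges into a small running time.
The first removes the unused parts of a tree, and is proved in Appendix~\ref{sec:cholesky}.

\begin{lemma}
\label{lem:eliminate}
Let $T$ be a weighted tree and $U$ a set of its vertices containing the ground.
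In $O(|V(T)|)$ time we can compute a weighted tree $T'$ with
$U\subseteq V(T')\subseteq V(T)$ and $|V(T')|\le2|U|$ such that, for every $t>0$ and
every graph $E$ whose edges have both ends in $U$:
\begin{enumerate}
\item $(tT'+E)^{-1}$ is the principal submatrix of $(tT+E)^{-1}$ on $V(T')$, and
\item a solver for $tT'+E$ gives a solver for $tT+E$, at additional cost $O(|V(T)|)$.
\end{enumerate}
\end{lemma}

The second is a slower solver for the graph that remains.

\begin{fact}[Theorem 3.1 of~\cite{KS16}]
\label{fact:slow}
Given a connected weighted multigraph with $m'$ edges and at most $n$ vertices,
we can construct a routine that is, w.h.p.\ in $n$, a solver for it.
The construction time and the cost are both $O(m'\log^3n)$ in expectation.
\end{fact}

\section{Leverage Scores from Uniform Samples}
\label{sec:scores}

We prove Lemma~\ref{lem:scores} in three steps.
First we build a tree in which the ends of a typical edge are close either to each
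other or to a few special vertices, called hubs.
Then we show that a uniform sample takes care of the connections between hubs.
Finally we estimate the resulting scores.

\subsection{A Tree with Hubs}

Let $K=k^2$, and let $\Delta$ be the least power of two with $\Delta^{1-p}\ge80\ln K$.
A \emph{hub} is a vertex labeled with a positive \emph{radius}.
A vertex with several labels counts as several hubs.

\begin{lemma}
\label{lem:tree}
In $O(m\log\log n)$ time we can compute a spanning tree $T$, at most $2m/K$ hubs,
and a number $D_e\ge\ell_e$ for each edge $e=uv$, such that:
\begin{enumerate}
\item either $u$ and $v$ are within distance $D_e$ in $T$, or $e$ is assigned hubs
$a,a'$ of radius $D_e$ that are within distance $D_e$ in $T$ of $u$ and $v$
respectively, and
\item the ratios $\sigma_e=D_e/\ell_e$ satisfy $\sum_e\sigma_e^p\le2m\Delta^{2p}$.
\end{enumerate}
\end{lemma}

The algorithm, shown in Figure~\ref{fig:tree}, is bottom-up ball growing as
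in~\cite{AKPW95}, except that a ball also stops once it is heavy.
This replaces the usual $\log n$ in the radius of a ball by $\log K$.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6in}
$\textsc{HubTree}(G)$, with $\gamma=\Delta^p$, $\beta=1/(2\gamma)$, and
$i_e=\lceil\log_\Delta\ell_e\rceil$.
\begin{enumerate}
\item Start with the empty forest $F$. Edge $e$ is \emph{active} from level $i_e$
until it retires, and has \emph{mass} $\gamma^{i-i_e}$ at level $i$.
\item For each level $i$ that has active edges, in increasing order:
\begin{enumerate}
\item Form the multigraph of active edges, with each tree of $F$ contracted to a node.
Keep loops, and omit nodes that meet no active edge.
\item While a node remains, grow a breadth-first ball around it, one layer at a time.
Stop when the mass inside the ball is at least $K$ (a \emph{heavy} ball), or else
when the mass leaving it is at most $\beta$ times the mass inside (a \emph{light} ball). Then:
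\begin{enumerate}
\item Add the breadth-first tree to $F$, and retire the edges inside the ball.
\item If the ball is heavy, also retire the edges leaving it, and make one vertex of
its central node a hub of radius $\Delta^{i+1}$.
\item Delete the ball and its incident edges from this level's multigraph.
\end{enumerate}
\item For each light ball that is entered by an edge retired by a heavy ball at this
level, add one such edge to $F$.
\item Set $D_e=\Delta^{i+1}$ for all edges retired at this level.
\end{enumerate}
\item Extend $F$ to a spanning tree $T$ of $G$.
\end{enumerate}
\end{minipage}}
\caption{Construction of the Tree and Its Hubs}
\label{fig:tree}
\end{figure}

\Proof
The mass inside a ball is at least $1$ after its first layer is added, and each further
layer multiplies it by more than $1+\beta$. So every ball has at most
\[
r=2+\frac{2\ln K}{\beta}\le6\gamma\ln K
\]
layers around its center. Step 2(c) attaches each light ball to at most one heavy ball.
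Thus $F$ stays a forest, and each new tree has depth at most $3r+1$ when viewed as a
tree on the nodes.

We claim that the trees of $F$ have diameter at most $\Delta^i$ before level $i$,
and at most $\Delta^{i+1}$ after it. Assume the first statement.
A path in a new tree uses at most $6r+2$ active edges and $6r+3$ old trees, each of
which contributes at most $\Delta^i$ to its length.
As $12r+5\le80\gamma\ln K\le\Delta$, the second statement follows, and the claim holds
by induction.

An edge retired inside a ball has both ends in one tree.
An edge retired on leaving a heavy ball leads to another heavy ball, or to a light ball
that Step 2(c) attaches to a heavy one. So each of its ends lies in a tree containing
a hub of this level, and we assign it these hubs. This proves Part 1.

Let $M_i$ be the total active mass at level $i$.
An edge stays active only by leaving a light ball, so the surviving mass is at most
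$\beta M_i$. It is multiplied by $\gamma$ at the next level, which gives
\[
M_{i+1}\le M_i/2+|\{e:i_e=i+1\}|,\qquad\text{and hence}\qquad\sum_iM_i\le2m.
\]
In particular every edge retires. Each hub accounts for mass at least $K$ inside its
ball, so there are at most $2m/K$ hubs.
If $e$ retires at level $i$, then $\ell_e>\Delta^{i_e-1}$ gives
$\sigma_e^p\le\Delta^{2p}\gamma^{i-i_e}$.
This is $\Delta^{2p}$ times its final mass, and summing proves Part 2.

Since masses are at least $1$, level $i$ takes $O(M_i)$ steps and union-find
operations. Sorting the edges by $i_e$ takes $O(m\log\log n)$ time.
\QED

\subsection{Adding a Uniform Sample}

Put each edge of $G$ into $Q$ independently with probability $1/k$, at its original
weight. Let $X=T+Q$, and let $\tau_e$ be the leverage score of $e$ in $X$.

\begin{lemma}
\label{lem:foster}
If $\Delta^2\le s\le\Delta^2k$, then $\E\sum_e\min(1,\tau_e/s)\le12m(\Delta^2/s)^p$.
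\end{lemma}

\Proof
Consider the graph $X_s=T+Q/s$, and let $\Lambda$ be the total leverage score in $X_s$
of the edges of $Q/s$. We bound $\E\Lambda$ from both sides.

For an edge $e$ of $G$, let $\tau'_e$ be its leverage score in $X_s$ with the sampled
copy of $e$, if any, left out. Then $\tau'_e\ge\tau_e$, and $\tau'_e$ is independent of
whether $e\in Q$. When $e\in Q$, the rule for parallel resistors shows that its
sampled copy contributes $\tau'_e/(s+\tau'_e)$ to $\Lambda$. Therefore
\[
\E\Lambda=\frac1k\sum_e\E\frac{\tau'_e}{s+\tau'_e}
\ge\frac1{2k}\,\E\sum_e\min(1,\tau_e/s).
\]

Now identify all the hubs to one vertex.
By Foster's theorem, the sum of all leverage scores drops by at most $2m/K$.
By Rayleigh's principle no score rises, so $\Lambda$ also drops by at most $2m/K$.
After the identification, the ends of $e$ are joined by a path of length at most
$2D_e$. Its sampled copy then has score at most
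$\min(1,2\sigma_e/s)\le2(\sigma_e/s)^p$. By Lemma~\ref{lem:tree},
\[
\E\Lambda\le\frac{2m}{k^2}+\frac2k\sum_e(\sigma_e/s)^p
\le\frac{2m}{k^2}+\frac{4m}{k}(\Delta^2/s)^p
\le\frac{6m}{k}(\Delta^2/s)^p,
\]
where the last step uses $(\Delta^2/s)^p\ge1/k$.
\QED

\subsection{Estimating the Scores}

Resistances can be read off from $O(\log n)$ random projections~\cite{SS11}, but we
cannot spend $\log n$ time on every edge. We therefore round each projection to one bit,
so that all the projections of a hub fit in $O(1)$ words.

\begin{lemma}
\label{lem:estimate}
In expected $O(m\log\log n)$ time we can compute values $\est_e\in(0,\infty]$ such that
w.h.p.\ every edge satisfies
\[
\tau_e\le\est_e\qquad\text{and}\qquad\min(\est_e,\Delta^2k)=O(\tau_e+\sigma_e).
\]
\end{lemma}

\Proof
Apply Lemma~\ref{lem:eliminate} to $X$, keeping the ground, the hubs, and the ends of
the edges in $Q$. This gives a graph $A$ with $O(m/k)$ edges in expectation and the
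same resistances between hubs as $X$.
Write $A=C^TC$, where $C$ is the weighted incidence matrix, and take a solver $Z$ for
$A$ from Fact~\ref{fact:slow}. Then $\frac14A^{-1}\preceq ZAZ\preceq A^{-1}$.

\smallskip\noindent\emph{One bit.}
Let $z=ZC^T\xi$ for a vector $\xi$ of independent random signs, and let $z$ be $0$ at
the ground. For hubs $a,a'$ with $R=R_X(a,a')$, the difference $S=z(a)-z(a')$ is a
linear combination of these signs with $R/4\le\E S^2\le R$.
Such a sum has $\E S^4\le3(\E S^2)^2$, so the Paley--Zygmund inequality gives
$|S|\ge\sqrt R/4$ with probability at least $3/16$.

Given a threshold $\rho>0$, cut the real line into intervals of length $\sqrt\rho/4$
at a uniformly random offset, and label the intervals with independent fair bits.
Hub $a$ receives the bit of the interval containing $z(a)$.
The bits of $a$ and $a'$ differ with probability
$\frac12\E\min(1,4|S|/\sqrt\rho)$.
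This is at least $3/32$ if $R\ge\rho$, and at most $1/32$ if $R\le\rho/4096$.

\smallskip\noindent\emph{One test.}
Repeat this independently $N=\Theta(\log n)$ times, giving each hub an $N$-bit string.
Say that $a,a'$ \emph{pass} at $\rho$ if their strings differ in at most $N/16$ places.
By Hoeffding's inequality, w.h.p.\ in all the tests that we make,
\begin{equation}
\label{eq:test}
\text{passing implies }R<\rho,\qquad\text{and failing implies }R>\rho/4096.
\end{equation}
A test takes $O(1)$ time: split the strings into blocks of
$\lfloor\frac14\log_2n\rfloor$ bits, and look up the Hamming distance of each pair of
blocks in a precomputed table with at most $\sqrt n$ entries.

\smallskip\noindent\emph{The estimates.}
For the hubs of each radius $D$, compute strings at the thresholds $2^jD$ for
$0\le j\le\lceil\log_2(\Delta^2k)\rceil$, using the same $N$ vectors $z$ throughout.
If $e$ has no hubs, set $\est_e=\sigma_e$, which is at least $\tau_e$.
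If $e$ has hubs $a,a'$, set $\est_e=(2+2^j)\sigma_e$ for the least $j$ such that they
pass at $2^jD_e$, and set $\est_e=\infty$ if there is no such $j$.

The triangle inequality gives $|\tau_e-w_eR_X(a,a')|\le2\sigma_e$.
So by~\eqref{eq:test}, passing at $2^jD_e$ implies $\tau_e\le(2+2^j)\sigma_e$,
which is the first claim. Failing there implies $2^j\sigma_e\le4096(\tau_e+2\sigma_e)$.
The second claim follows by applying this to the test just before the first pass, or,
since $\sigma_e\ge1$, to the last test if all of them fail.
If the very first test passes, then $\est_e=3\sigma_e$.

Computing the vectors $z$ takes expected time $O((m/k)\log^4n)=O(m)$.
There are at most $2m/k^2$ hubs, each with $O(\log\log n)$ strings.
A string takes $O(\log^2n)$ time, including the sorting that groups hubs by interval,
so this is also $O(m)$ in total. Finally, each edge makes $O(\log\log n)$ tests.
\QED

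\Proofof{Lemma~\ref{lem:scores}}
The running time and Part 1 come from Lemmas~\ref{lem:tree} and~\ref{lem:estimate}.
When the bounds of Lemma~\ref{lem:estimate} hold and $s\le\Delta^2k$, we have
\[
\min(1,\est_e/s)=O\left(\min(1,\tau_e/s)+(\sigma_e/s)^p\right).
\]
By Lemmas~\ref{lem:foster} and~\ref{lem:tree}, the right-hand sides have expected sum
$O(m(\Delta^2/s)^p)$. The event that the bounds fail contributes at most
$mn^{-c}=O(m/k)$ to the expectation. This proves Part 2.
\QED

\section{Application to Laplacian Systems}
\label{sec:solver}

It remains to assemble the samples into a chain, as shown in Figure~\ref{fig:chain}.
The constant $g\ge4$ depends only on $p$, and is fixed below.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6in}
$\textsc{BuildChain}(G)$, with $J=\lceil3\log_2\log_2n\rceil$ and $k=g^J$.
\begin{enumerate}
\item Compute $\Delta$, $T$, $X=T+Q$ and $\est$ by Lemma~\ref{lem:scores}, and set $T_{-1}=T$.
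\item Draw independent uniform $\theta_e\in[0,1]$, shared by all levels.
\item For $j=0,\ldots,J$:
\begin{enumerate}
\item Let $s_j=\Delta^2g^j$, $t_j=\lambda s_j$, and $H_j=\textsc{Sample}(G,X,\est,s_j,\theta)$.
\item Write $H_j=t_jT+E_j$, where $E_j$ consists of $t_jQ$ and the sampled edges.
Let $U_j$ consist of the ground and the ends of the edges of $E_j$.
\item Obtain $T_j$ by applying Lemma~\ref{lem:eliminate} to $T_{j-1}$ and $U_j$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{Construction of the Preconditioner Chain}
\label{fig:chain}
\end{figure}

Because the $\theta_e$ are shared, $U_0\supseteq U_1\supseteq\cdots\supseteq U_J$,
so Step 3(c) is well defined. Let $m_j$ be one more than the number of edges in $E_j$.
Lemma~\ref{lem:scores} gives
\begin{equation}
\label{eq:size}
\E m_j=O(mg^{-pj})\qquad\text{for }0\le j\le J.
\end{equation}
By Lemma~\ref{lem:sample} and a union bound, w.h.p.\ each $H_j$ lies between
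$\frac12(G+t_jX)$ and $\frac32(G+t_jX)$. Since $t_{j+1}=gt_j$ and $X\preceq2G$, this implies
\begin{equation}
\label{eq:order}
\tfrac13H_j\preceq H_{j+1}\preceq3gH_j
\qquad\text{and}\qquad
\tfrac12G\preceq H_0\preceq\tfrac32(1+2t_0)G.
\end{equation}

\begin{lemma}
\label{lem:chain}
For a suitable constant $g$, in expected $O(m\log\log n)$ time we can construct a
routine of expected cost $O(m)$ that is w.h.p.\ a solver for $H_0$.
\end{lemma}

\Proof
Let $A_j=t_jT_j+E_j$ and $B_j=t_jT_{j-1}+E_j$. The graph $A_j$ has $O(m_j)$ edges.
The edges of $E_j$ have their ends in each of $U_0,\ldots,U_j$, so repeated use of
Lemma~\ref{lem:eliminate} shows that $A_j^{-1}$ and $B_j^{-1}$ are principal
submatrices of $H_j^{-1}$. In particular, $A_j^{-1}$ and $B_{j+1}^{-1}$ are the
submatrices of $H_j^{-1}$ and $H_{j+1}^{-1}$ on the same set $V(T_j)$.
Hence~\eqref{eq:order} gives
\[
\tfrac1{3g}A_j^{-1}\preceq B_{j+1}^{-1}\preceq3A_j^{-1}.
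\]

We build a solver for each $A_j$, and denote its cost by $W_j$.
For $A_J$ we use Fact~\ref{fact:slow}, so that $\E W_J=O(mg^{-pJ}\log^3n)$.
Given a solver for $A_{j+1}$, Lemma~\ref{lem:eliminate} yields one for $B_{j+1}$ at
additional cost $O(m_j)$. Fact~\ref{fact:cheby} with $\kappa=18g$ and $\epsilon=1/2$
turns this into a solver for $A_j$. Therefore
\[
W_j\le c_0\sqrt g\,(m_j+W_{j+1})
\]
for an absolute constant $c_0$. The iteration counts are fixed in advance, so this
bound on the cost holds even if~\eqref{eq:order} fails.
Since $p>1/2$, we can choose $g\ge4$ with $c_0\sqrt g\le g^p/2$.
Unrolling the recurrence and using~\eqref{eq:size} gives
\[
\E W_0\le\sum_{j<J}(g^p/2)^{j+1}\,\E m_j+(g^p/2)^J\,\E W_J
=O\Bigl(m\sum_{j<J}2^{-j}+m2^{-J}\log^3n\Bigr)=O(m).
\]
One more use of Lemma~\ref{lem:eliminate} gives a solver for $B_0=H_0$ at additional
cost $O(n)$.

Beyond Lemma~\ref{lem:scores}, the construction takes $O(m)$ time for each of the
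$J+1$ levels, and expected $O(mg^{-pJ}\log^3n)=O(m)$ time for the solver for $A_J$.
\QED

\Proofof{Theorem~\ref{thm:main}}
Take $p=(1+\delta)/(2+\delta)$, so that $\Delta=O((\log\log n)^{2+\delta})$.
By~\eqref{eq:order}, the solver of Lemma~\ref{lem:chain} w.h.p.\ meets the hypothesis of
Fact~\ref{fact:cheby} for $A=G$, with $\kappa=6(1+2t_0)=O(\Delta^2\log n)$.
We reach error $\epsilon$ after $O(\Delta\log^{1/2}n\log(1/\epsilon))$ iterations,
each of which takes expected time $O(m)$.
\QED

\appendix

\section{Sampling via Matrix Chernoff Bounds}
\label{sec:chernoff}

We use Theorem 1.1 of~\cite{Tro12} in the following form.

\begin{fact}
\label{fact:chernoff}
Let $M_1,M_2,\ldots$ be finitely many independent positive semidefinite $d\times d$
matrices whose expected sum $Y$ is positive definite.
If $M_i\preceq Y/\lambda$ always holds, then
$\frac12Y\preceq\sum_iM_i\preceq\frac32Y$ with probability at least $1-2de^{-\lambda/12}$.
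\end{fact}

\Proofof{Lemma~\ref{lem:sample}}
The expectation of $H$ is $Y=G+\lambda sX$.
If $\pi_e<1$, then $L_e\preceq\est_eX$ gives $L_e/\pi_e\preceq sX\preceq Y/\lambda$.
The other terms of $H$ are deterministic and their sum is at most $Y$, so we split that
sum into $\lambda$ equal parts. Fact~\ref{fact:chernoff} now applies.
\QED

\section{Gaussian Elimination on Trees}
\label{sec:cholesky}

\Proofof{Lemma~\ref{lem:eliminate}}
While some vertex outside $U$ has degree at most two in the tree, remove it.
A leaf is deleted along with its edge. At a vertex of degree two, edges of lengths
$\ell$ and $\ell'$ are replaced by one edge of length $\ell+\ell'$.
Let $T'$ be the final tree. Its vertices outside $U$ have degree at least three, so
they do not outnumber its leaves, which all lie in $U$. Thus $|V(T')|\le2|U|$.

A removed vertex meets no edge of $E$, so each removal is one step of Gaussian
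elimination on $tT+E$. Listing the removed vertices first, in order, we obtain
\[
tT+E=P^T\begin{pmatrix}D&0\\0&tT'+E\end{pmatrix}P.
\]
Here $D$ is a positive diagonal matrix, and $P$ is unit upper triangular, with at most
two off-diagonal nonzeros in the row of each removed vertex and none in the other rows.
Inverting this identity gives Part 1. If $Z$ is a solver for $tT'+E$, then
\[
P^{-1}\begin{pmatrix}D^{-1}&0\\0&Z\end{pmatrix}P^{-T}
\]
is a solver for $tT+E$. The triangular solves take $O(|V(T)|)$ time, which gives Part 2.
\QED

\end{document}
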